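\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The integral cohomology of exceptional Lie groups\\ from their mod $p$ cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a compact, simply-connected exceptional Lie group. We give a short
proof of Duan's presentation of the integral cohomology ring $H^*(G)$. It starts
from the classical tables of $H^*(G;\F_p)$ and uses a dimension count, a few
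Adem relations and the Chinese remainder theorem.

\begin{description}
\item[Mathematics Subject Classification:] 57T10; 55S10; 14M15
\item[Key words and phrases:] Lie groups, cohomology, Bockstein operator, Koszul complex
\end{description}
\end{abstract}

\section{Introduction}

The mod $p$ cohomology algebras of $G_2,F_4,E_6,E_7,E_8$ were found by Borel,
Araki and Shikata \cite{B1,B2,A1,A2,AS}. The integral rings came much later.
After Borel's work on $G_2$ and $F_4$, they were presented for all five groups by
Duan and Zhao \cite{DZ0}, and in revised form by Duan \cite[Theorem B]{D}. The proof
in \cite{D} begins with a computer-assisted presentation of the cohomology of the flag
manifold $G/T$ \cite{DZ2}. It then studies the Serre spectral sequence of
$G\to G/T$, and compares the resulting classes with the mod $p$ generators of
\cite{DZ1}, whose squares it quotes.

We show that the integral ring follows from the mod $p$ tables, without the flag
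manifold or a spectral sequence. There are three steps. The Bockstein cohomology
cannot be smaller than the rational cohomology, and this forces the Bockstein
operator into a normal form. The squares of the new generators are then found by
inspection, apart from one in $E_8$, which comes from the Adem relations. Finally,
the Chinese remainder theorem gives integral generators suited to the primes
$2,3,5$ at once.

Throughout, $G$ is one of the five groups, compact and simply-connected, and $n$ is its rank.
Coefficients are integral unless indicated.

\subsection{Preliminaries on the mod $p$ cohomology}

A bar denotes reduction mod $p$. We write $\beta_p:H^k(G;\F_p)\to H^{k+1}(G)$ for the
Bockstein homomorphism, and $\delta$ for its reduction. A mod $p$ class killed by $\delta$ is called a
\emph{cocycle}. The symbol $\Delta(z_1,\dots,z_k)$ stands for the free module on the
square-free monomials in the $z_i$, and a superscript $+$ for the part of positive degree.

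Table 1 attaches to $G$ a set $M$ of $n$ odd integers, sets $D_p$ of even
integers, and a height $r_t$ for each $t\in D_p$. For the primes not listed,
$D_p=\emptyset$. The map $m(t)=r_tt-1$ embeds $D_p$ in $M$, and we put $M_p=M\setminus m(D_p)$.

\begin{center}
Table 1. The numerical data of $G$

\smallskip
{\footnotesize
\begin{tabular}{l|l||l|l|l|l}\hline
$G$ & $M$ & $p$ & $D_p$ & $r_t$ & $M_p$\\ \hline\hline
$G_2$ & 3,11 & 2 & 6 & 2 & 3\\ \hline
$F_4$ & 3,11,15,23 & 2 & 6 & 2 & 3,15,23\\
 & & 3 & 8 & 3 & 3,11,15\\ \hline
$E_6$ & 3,9,11,15,17,23 & 2 & 6 & 2 & 3,9,15,17,23\\
 & & 3 & 8 & 3 & 3,9,11,15,17\\ \hline
$E_7$ & 3,11,15,19,23,27,35 & 2 & 6,10,18 & 2,2,2 & 3,15,23,27\\
 & & 3 & 8 & 3 & 3,11,15,19,27,35\\ \hline
$E_8$ & 3,15,23,27,35,39,47,59 & 2 & 6,10,18,30 & 8,4,2,2 & 3,15,23,27\\
 & & 3 & 8,20 & 3,3 & 3,15,27,35,39,47\\
 & & 5 & 12 & 5 & 3,15,23,27,35,39,47\\ \hline
\end{tabular}}
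\end{center}

The following classical result is our input; see \cite[Chapter VII]{MT}. The tables at
$2$ and $3$ are reproduced in \cite[Theorems 2.1, 2.2]{Ch}. For the two
congruences in ii) see \cite{T} or \cite[Theorem 1]{DZ1}.

\begin{thmA}
One has $\dim H^*(G;\Q)=2^n$. The algebra $H^*(G;\F_p)$ has odd generators $u_j$ of degree $j$, for
$j\in M_p\sqcup\{t-1\mid t\in D_p\}$, with the following properties.

i) If $p$ is odd, then
\[
H^*(G;\F_p)=\F_p[\delta u_{t-1}]_{t\in D_p}/\langle(\delta u_{t-1})^{r_t}\rangle\otimes\Lambda(u_j).
\]

ii) If $p=2$, then
\[
H^*(G;\F_2)=\F_2[u_{t/2}]_{t\in D_2}/\langle u_{t/2}^{2r_t}\rangle\otimes\Lambda(u_j)_{2j\notin D_2}.
\]
Whenever these generators occur, $u_5=\Sq^2u_3$, $u_9=\Sq^4u_5$ and $u_{17}=\Sq^8u_9$.
For $G=E_8$ one has $\Sq^2u_{15}\equiv u_{17}$ and $\Sq^8u_{15}\equiv u_{23}$ modulo decomposables.
\end{thmA}

\subsection{The generators and relations}

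We shall construct classes $\rho_m\in H^m(G)$ for $m\in M$, and
$\theta_{t-1}\in H^{t-1}(G;\F_p)$ for $t\in D_p$. For $I\subseteq D_p$ let
$\theta_I=\prod_{t\in I}\theta_{t-1}$, taken in increasing order, and set
\[
x_t=\beta_p(\theta_{t-1}),\qquad \C_I=\beta_p(\theta_I).
\]
Thus $\C_{\{t\}}=x_t$ and $\C_\emptyset=0$. The squares $\theta_{t-1}^2$ will be the reductions of
\begin{equation}\label{s}
s_6=x_{10},\quad s_{10}=x_{18}\quad\text{for }G=E_7,E_8;\qquad s_t=0\quad\text{otherwise}.
\end{equation}
Put $s_I=\prod_{t\in I}s_t$, write $\triangle$ for the symmetric difference, and define
\begin{equation}\label{rel}
\begin{gathered}
\mathcal R_I=\Big(\prod_{t\in I}x_t^{r_t-1}\Big)\C_I,\qquad
\mathcal D_L=\sum_{t\in L}x_t\,\C_{L\setminus t},\\
\mathcal S_{I,J}=\C_I\C_J+\sum_{t\in I}x_t\,s_{(I\setminus t)\cap J}\,\C_{(I\setminus t)\triangle J},
\end{gathered}
\end{equation}
for $I,J,L\subseteq D_p$ with $|I|,|J|\ge2$ and $|L|\ge3$. No signs are needed. Indeed, for odd
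$p$ the only such set is $I=J=\{8,20\}$, where $\mathcal S_{I,I}=\C_I^2$.

\subsection{The integral cohomology}

Let $\tau_p(G)$ be the $p$-primary torsion ideal of $H^*(G)$.

\begin{thmB}[Duan--Zhao \cite{DZ0}, Duan \cite{D}]
There are classes $\rho_m$ and $\theta_{t-1}$ for which the following statements hold.

i) $H^*(G)=\Delta(\rho_m)_{m\in M}\oplus\tau_2(G)\oplus\tau_3(G)\oplus\tau_5(G)$, where
\[
\tau_p(G)=\frac{\F_p[x_t,\C_I]^+}{\langle x_t^{r_t},\mathcal R_I,\mathcal D_L,\mathcal S_{I,J}\rangle}
\otimes\Delta(\rho_m)_{m\in M_p},
\]
with $t\in D_p$ and $I,J,L$ as in \eqref{rel}.

ii) $\rho_3^2=x_6$. For $G=E_8$ one also has $\rho_{15}^2=x_{30}$ and $\rho_{23}^2=x_6^6x_{10}$.
All other $\rho_m$ have square zero.

iii) For $t\in D_p$ and $\emptyset\ne I\subseteq D_p$,
\[
\rho_{m(t)}\,\C_I=\begin{cases}
x_t^{r_t-1}\,\C_{I\cup t}&\text{if }t\notin I,\\
x_t^{r_t-1}s_t\,\C_{I\setminus t}&\text{if }t\in I.
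\end{cases}
\]
\end{thmB}

Substituting the rows of Table 1 gives the five presentations of \cite[Theorem B]{D}, in which
the relations iii) are called $\mathcal H_{i,K}$. If $D_p=\{t\}$, the first factor of $\tau_p(G)$ is
$\F_p[x_t]^+/\langle x_t^{r_t}\rangle$, and iii) reads $\rho_{m(t)}x_t=0$. For $(E_8,3)$, with
$\C=\C_{\{8,20\}}$, the first factor is
$\F_3[x_8,x_{20},\C]^+/\langle x_8^3,x_{20}^3,x_8^2x_{20}^2\C,\C^2\rangle$, and iii) reads
\[
\rho_{23}x_{20}=x_8^2\C,\quad \rho_{59}x_8=x_{20}^2\C,\quad
\rho_{23}x_8=\rho_{59}x_{20}=\rho_{23}\C=\rho_{59}\C=0.
\]

Section 2 contains two algebraic lemmas, which Section 3 applies to $H^*(G;\F_p)$. The proof of
Theorem B ends in Section 4.2. Section 4.3, which is not needed for that proof, shows that the
generators can be taken to be the particular classes that \cite{D} constructs from $G/T$. Section 5
comments on earlier work.

\section{A Koszul complex and its extensions}

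Fix $G$ and $p$. In this section $x_t$ and $\theta_{t-1}$, for $t\in D_p$, are elements of a
graded-commutative differential algebra over $\F_p$. We assume that they generate a subalgebra
\begin{equation}\label{K}
K=A\otimes\Delta(\theta_{t-1})_{t\in D_p},\qquad A=\F_p[x_t]_{t\in D_p}/\langle x_t^{r_t}\rangle,
\end{equation}
with $\delta\theta_{t-1}=x_t$ and $\theta_{t-1}^2=s_t\in A$. Put $\C_I=\delta\theta_I$.
The first lemma is due to Duan and Zhao \cite[Theorem 2.1]{DZ0}, \cite[\S2.2]{D}. We include its proof.

\begin{lemma}\label{koszul}
i) $H(K,\delta)=\Delta(x_t^{r_t-1}\theta_{t-1})_{t\in D_p}$.

ii) $\delta K=\F_p[x_t,\C_I]^+/\langle x_t^{r_t},\mathcal R_I,\mathcal D_L,\mathcal S_{I,J}\rangle$,
with the indices of \eqref{rel}.
\end{lemma}

\begin{proof}
As a complex, $K$ is the tensor product of the complexes
$\F_p[x_t]/\langle x_t^{r_t}\rangle\otimes\Delta(\theta_{t-1})$. The cohomology of each has the basis
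$1,\ x_t^{r_t-1}\theta_{t-1}$. This gives i).

By i), the $A$-module $\ker\delta$ is generated by the elements $\delta\theta_I$ and
$(\prod_{t\in I}x_t^{r_t-1})\theta_I$. Both kinds are homogeneous in the number of $\theta$'s.
Since $\delta K\cong K/\ker\delta$, we obtain an isomorphism of $A$-modules
\[
\delta K\cong A^+\oplus\Big(\bigoplus_{|I|\ge2}A\,\C_I\Big)\Big/\langle\mathcal R_I,\mathcal D_L\rangle.
\]
The relations $\mathcal S_{I,J}$ hold in $\delta K$, as one sees by expanding
$\C_I\C_J=\pm\delta(\delta\theta_I\cdot\theta_J)$. Hence the algebra on the right of ii) maps onto $\delta K$, and the
displayed isomorphism gives an $A$-linear section of this map. The section is onto, because the $\mathcal S_{I,J}$
make every product of $\C$'s an $A$-linear combination of $\C$'s.
\end{proof}

\begin{lemma}\label{count}
Let $H=K\otimes\Delta(v_1,\dots,v_k)$ be a graded-commutative differential algebra, where the $v_i$ have odd
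degrees $\geq 3$ and $v_i^2\in A$. Suppose that $\dim H(H,\delta)\ge2^{|D_p|+k}$. Then
$H=K\otimes\Delta(z_1,\dots,z_k)$ for some cocycles $z_i$ with $\deg z_i=\deg v_i$.
\end{lemma}

\begin{proof}
Order the $v_i$ by degree, and let $K_i$ be the subalgebra $K\otimes\Delta(v_1,\dots,v_i)$.
There are no elements of degree $1$, so $\delta v_i$, having even degree $\deg v_i+1$, lies in $K_{i-1}$.
Thus $K_i=K_{i-1}\oplus v_iK_{i-1}$ is a subcomplex. In the long exact sequence of
$K_{i-1}\subset K_i$ the connecting map is multiplication by $[\delta v_i]$ on $H(K_{i-1})$. Therefore
\[
\dim H(K_i)\le2\dim H(K_{i-1}),
\]
with equality only if $[\delta v_i]=0$. As $\dim H(K_0)=2^{|D_p|}$, the hypothesis forces equality for
every $i$. So $\delta v_i=\delta v_i'$ with $v_i'\in K_{i-1}$, and we take $z_i=v_i-v_i'$.
\end{proof}

\section{Generators of the algebra $H^*(G;\F_p)$}

Write $H=H^*(G;\F_p)$, $H_\beta=H(H,\delta)$, and $F=H^*(G)/\mathrm{Torsion}$. We recall a standard
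property of the Bockstein operator of a finite complex \cite[\S3.E]{Ha}. One has
$\dim H_\beta\ge\operatorname{rank}F$, with equality exactly when $p\,\tau_p(G)=0$. In that case every cocycle
is the reduction of an integral class, and reduction induces multiplicative isomorphisms
\begin{equation}\label{bock}
\tau_p(G)\cong\im\delta,\qquad F\otimes\F_p\cong H_\beta .
\end{equation}

\subsection{The Bockstein operator}

For $p=2$ and $G=E_7,E_8$ we abbreviate $u_3,u_5,u_9,u_{17}$ to $a,b,c,e$. From $H^4=0$ and
$\Sq^1\Sq^{2k}=\Sq^{2k+1}$ we get
\begin{equation}\label{abc}
\delta a=0,\qquad\delta b=a^2,\qquad\delta c=b^2,\qquad\delta e=c^2.
\end{equation}
For $E_8$ the group $H^{16}$ is spanned by $a^2b^2=\delta(b^3)$, so $u_{15}$ or $u_{15}+b^3$ is a cocycle.
Fix any indecomposable cocycle $w$ of degree $15$. It differs from $u_{15}$ by a combination of
$a^5,a^2c,b^3$, so $w^4=0$. Theorem A therefore remains true with $w$ in place of $u_{15}$, and from now on $u_{15}=w$.

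For $t\in D_p$ define
\[
\theta_{t-1}=u_{t-1}\quad(p\text{ odd}),\qquad\theta_{t-1}=\Sq^{t/2-1}u_{t/2}\quad(p=2).
\]
For $p=2$ this gives $\bar x_t=\delta\theta_{t-1}=u_{t/2}^2$. For every $p$, the classes $\bar x_t$ generate a subalgebra
$A=\F_p[\bar x_t]/\langle\bar x_t^{r_t}\rangle$. For $p=2$ it is the algebra of all squares.

Each $\theta_{t-1}$ is indecomposable. It equals $u_{t-1}$ except possibly for $\theta_{29}$. In that case all
generators have odd degree, so $\delta$ maps $H^+$ into $(H^+)^2$, and hence $(H^+)^2$ into $(H^+)^3$.
But $\delta\theta_{29}=w^2\notin(H^+)^3$.

It follows that the $\theta_{t-1}$ and the $u_m$ with $m\in M_p$ generate $H$ over $A$. Their squares lie in $A$, and
$\dim H=2^n\dim A$. Hence $H=K\otimes\Delta(u_m)_{m\in M_p}$, with $K$ as in \eqref{K}. Since
$\dim H_\beta\ge2^n$, Lemmas \ref{count} and \ref{koszul} give the following result.

\begin{prop}\label{normal}
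There are cocycles $z_m$, $m\in M_p$, with $H=K\otimes\Delta(z_m)_{m\in M_p}$. If we put
$z_{m(t)}=\bar x_t^{r_t-1}\theta_{t-1}$, then $H_\beta=\Delta(z_m)_{m\in M}$. In particular
$\dim H_\beta=2^n$, and \eqref{bock} holds for every prime. \qed
\end{prop}

Here any $z_m$ with $m\in M_p$ may be replaced by another indecomposable cocycle of the same degree.

\subsection{The squares}

In this subsection $p=2$. We use freely the formulas $\Sq^{2k}(v^2)=(\Sq^kv)^2$ and $\Sq^{2k+1}(v^2)=0$.

\begin{lemma}\label{E8}
Let $G=E_8$.

i) A class of degree $29$ with coboundary $w^2$ has square zero.

ii) A cocycle of degree $27$ has square zero after a suitable combination of the cocycles $a^4w$ and
$a^4\delta(bc)$ is added to it.

iii) Every indecomposable cocycle of degree $23$ has square $a^{12}b^2=\bar x_6^6\bar x_{10}$.
\end{lemma}

\begin{proof}
The classes of square zero form an ideal that is stable under all $\Sq^k$. The quotient of $H$ by this ideal is
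\[
B=\F_2[a,b,c,w]/\langle a^8,b^4,c^2,w^2\rangle,
\]
and the square of a class depends only on its image in $B$. Formula \eqref{abc} gives the following table for $B$.
\begin{center}
\begin{tabular}{l|l|l}\hline
degree & basis & basis of the cocycles\\ \hline
23 & $a^6b,\ a^3bc,\ abw$ & $a^6b$\\
27 & $a^4w,\ a^6c,\ a^4b^3,\ acw,\ ab^3c$ & $a^4w,\ a^6c+a^4b^3$\\
29 & $a^5bc,\ a^3bw,\ bcw$ & none\\ \hline
\end{tabular}
\end{center}
The last two rows prove i) and ii). For iii) we use the Adem relations
\begin{align*}
\Sq^2\Sq^2&=\Sq^3\Sq^1, & \Sq^2\Sq^8&=\Sq^{10}+\Sq^9\Sq^1,\\
\Sq^2\Sq^3&=\Sq^5+\Sq^4\Sq^1, & \Sq^7\Sq^8&=\Sq^{15},\\
\Sq^4\Sq^5&=\Sq^9+\Sq^8\Sq^1+\Sq^7\Sq^2, & \Sq^8\Sq^8&=\Sq^{15}\Sq^1+\Sq^{14}\Sq^2+\Sq^{12}\Sq^4.
\end{align*}
Since $e=\Sq^8c$, they give $\Sq^2e=\Sq^7e=0$.

The group $H^{17}$ has the basis $e,\ abc,\ a^4b=\Sq^2(a^5)$. By Theorem A, one of the cocycles $v=w$ or
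$v=w+a^5$ satisfies $\Sq^2v=e+\lambda abc$ with $\lambda\in\F_2$. Now $\Sq^2\Sq^2v=0$, while
$\Sq^2(abc)\equiv b^2c\not\equiv0$ modulo $a$. Hence $\lambda=0$, and we find in turn
\[
\Sq^2v=e,\qquad\Sq^3v=c^2,\qquad\Sq^5v=\Sq^2(c^2)=b^4,\qquad\Sq^9v=\Sq^4(b^4)=a^8.
\]
Thus $z=\Sq^8v+a^6b$ is a cocycle, and it is indecomposable by Theorem A.

In $B$ the class $\Sq^8v$ is itself a cocycle, so it equals $0$ or $a^6b$. To decide which, apply $\Sq^8$. In $B$ the total
squares are
\[
\Sq(a^6)=a^6+a^4b^2,\qquad\Sq(b)=b+a^2+c+b^2,\qquad\Sq(b^2)=b^2+a^4.
\]
So $\Sq^8(a^6b)=a^4b^2c\ne0$. On the other hand $H^{19}=b^2H^9$, so $\Sq^4v=b^2y$ with $\deg y=9$.
As $e=0$ in $B$, we have there
\[
\Sq^8\Sq^8v=\Sq^{12}(b^2y)=b^2\,\Sq^{12}y+a^4\,\Sq^{10}y=0.
\]
Therefore $\Sq^8v=0$ in $B$, and $z^2=(a^6b)^2$.

Any other indecomposable cocycle of degree $23$ differs from $z$ by a cocycle that is a polynomial in
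$a,b,c,e,w$. This polynomial does not contain $a^6b$, which by \eqref{abc} is the only monomial whose coboundary
involves $a^8$. By the table, its image in $B$ is zero.
\end{proof}

\begin{prop}\label{squares}
One has $\theta_{t-1}^2=\bar s_t$, with $s_t$ as in \eqref{s}. The $z_m$ can be chosen so that
$z_3^2=\bar x_6$, so that $z_{15}^2=\bar x_{30}$ and $z_{23}^2=\bar x_6^6\bar x_{10}$ if $G=E_8$, and so that all other
$z_m$, $m\in M$, have square zero.
\end{prop}

\begin{proof}
Theorem A gives the squares of $z_3=u_3$ and of $\theta_5,\theta_9,\theta_{17}$. We have $z_{m(t)}^2=0$
because $2(r_t-1)\ge r_t$. For $G\ne E_8$ and $m\in M_2\setminus\{3\}$, the algebra $A$ of squares vanishes in degree $2m$.
For $G=E_8$, take $z_{15}=w$ and apply Lemma \ref{E8}.
\end{proof}

\section{The ring $H^*(G)$}

\subsection{The free part}

\begin{lemma}\label{lift}
There are classes $\rho_m\in H^m(G)$, $m\in M$, that generate the ring $F$ and are such that, for each of $p=2,3,5$,
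the reduction $\bar\rho_m$ is a nonzero multiple of the cocycle $z_m$ chosen for $p$.
\end{lemma}

\begin{proof}
Elements of odd degree in $F$ have square zero. So by Proposition \ref{normal}, $F\otimes\F_p$ is an exterior
algebra on the $z_m$ for every prime $p$. Let $Q=F^+/(F^+)^2$. Then $Q^m\otimes\F_p$ has dimension $1$ for
$m\in M$ and $0$ otherwise, again for every $p$. Hence $Q^m\cong\Z$ for $m\in M$, and $Q^m=0$ otherwise.

Fix $m\in M$. Choose $\xi\in H^m(G)$ mapping to a generator of $Q^m$, and let $W$ be the kernel of $H^m(G)\to Q^m$.
An integral lift of $z_m$ lies in $k\xi+W$ for some $k$ prime to $p$. So there is $v_p\in W$ such that $\xi+v_p$ reduces mod $p$
to a nonzero multiple of $z_m$. The class
\[
\rho_m=\xi+15v_2+10v_3+6v_5
\]
has the same reduction as $\xi+v_p$ for $p=2,3,5$, and it still generates $Q^m$.
\end{proof}

\subsection{The torsion ideals and the products}

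\begin{defn}\label{adapted}
A system of classes $\rho_m,\theta_{t-1}$ is \emph{adapted} if, for every prime $p$,

a) $H^*(G;\F_p)=K\otimes\Delta(\bar\rho_m)_{m\in M_p}$, where the $\theta_{t-1}$ and $\bar x_t=\delta\theta_{t-1}$ generate an
algebra $K$ as in \eqref{K};

b) $\bar\rho_{m(t)}$ is a nonzero multiple of $\bar x_t^{r_t-1}\theta_{t-1}$ for each $t\in D_p$.
\end{defn}

\begin{prop}\label{ring}
Take an adapted system, and let $s_t$ be a polynomial in the $x$'s with $\bar s_t=\theta_{t-1}^2$. Then parts i) and iii) of Theorem B hold,
after a possible change of the signs of $\rho_{23}$ and $\rho_{59}$ for $E_8$. Moreover, $\rho_m^2$ is the unique element of $\tau_2(G)$
whose reduction mod $2$ is $\bar\rho_m^2$.
\end{prop}

\begin{proof}
By a), b) and Lemma \ref{koszul}, the square-free monomials in the $\rho_m$ form a basis of
$H_\beta=F\otimes\F_p$ for every $p$. So they form a basis of $F$. By \eqref{bock} and a),
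\[
\tau_p(G)\cong\im\delta=\delta K\otimes\Delta(\bar\rho_m)_{m\in M_p},
\]
and Lemma \ref{koszul} gives i).

Both sides of iii) lie in $\tau_p(G)$, so they may be compared mod $p$. The class
$\bar x_t^{r_t-1}\theta_{t-1}$ is an odd cocycle, whence
\[
\bar x_t^{r_t-1}\theta_{t-1}\cdot\delta\theta_I=-\bar x_t^{r_t-1}\,\delta(\theta_{t-1}\theta_I).
\]
The product $\theta_{t-1}\theta_I$ is $\pm\theta_{I\cup t}$ if $t\notin I$, and $\bar s_t\theta_{I\setminus t}$ if $t\in I$.
By b), this proves iii) up to a factor in $\F_p^\times$. The factor matters only for $(E_8,3)$. There it equals $1$ once the signs are chosen so that
$\bar\rho_{23}=-\bar x_8^2\theta_7$ and $\bar\rho_{59}=\bar x_{20}^2\theta_{19}$.

Finally, $2\rho_m^2=0$ because $m$ is odd, and reduction mod $2$ is injective on $\tau_2(G)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Take the $\theta_{t-1}$ and $z_m$ of Section 3, and the $\rho_m$ of Lemma \ref{lift}. This system is adapted. For $p\le5$ this is
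Proposition \ref{normal}. For $p>5$ it holds because $H^*(G;\F_p)=F\otimes\F_p$ is exterior on the $\bar\rho_m$.
The theorem now follows from Propositions \ref{ring} and \ref{squares}.
\end{proof}

\subsection{The Schubert generators}

The generators of \cite{D} are defined in terms of a presentation of $H^*(G/T)$, which we must first recall
(\cite[Theorems 1.2, 1.3]{DZ2}; see \cite[Theorem A and (1.9)]{D}). Let $D=D_2\cup D_3\cup D_5$. One has
\[
H^*(G/T)=P/\mathfrak r,\qquad P=\Z[\omega_1,\dots,\omega_n,y_t]_{t\in D},
\]
where the $\omega_i$ are the fundamental weights and $y_t$ is a Schubert class of degree $t$. Put
$\mathfrak w=\langle\omega_1,\dots,\omega_n\rangle$. The ideal $\mathfrak r$ is generated by homogeneous polynomials
\[
f_t\equiv py_t,\quad g_t\equiv y_t^{r_t}\pmod{\mathfrak w}\quad(t\in D_p),\qquad
q_m\in\mathfrak w\quad(m\in M\setminus m(D)),
\]
with $\deg q_m=m+1$. For $t\in D_p$ put $h_t=y_t^{r_t-1}f_t-pg_t\in\mathfrak w$. For $E_8$, the identities
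\cite[(1.9)]{D} give $h_{12}=2h_{20}$ and $h_{30}=-h_{20}$. Set $q_{m(t)}=h_t$, with $t=20$ when $m(t)=59$.

The Serre spectral sequence of $\pi:G\to G/T$ has $E_2=P/\mathfrak r\otimes\Lambda(\lambda_1,\dots,\lambda_n)$ and
$d_2\lambda_i=\omega_i$. Thus its third page is the algebra $\mathrm{Tor}^P(P/\mathfrak r,P/\mathfrak w)$. As the odd columns vanish, there is an edge map
\[
\sigma:(\mathfrak r\cap\mathfrak w)/\mathfrak r\mathfrak w=E_3^{*,1}\longrightarrow H^{\mathrm{odd}}(G),\qquad
\textstyle\sum v_i\omega_i\mapsto[\sum v_i\otimes\lambda_i].
\]
It is $P$-linear, and has a mod $p$ analogue $\sigma_p$ compatible with reduction. The classes of \cite[\S1.2]{D} are, up to sign,
\begin{equation}\label{duan}
x_t=\pi^*y_t,\qquad\theta_{t-1}=-\sigma_p(f_t),\qquad\rho_m=\sigma(q_m).
\end{equation}

Theorem B cannot hold for every choice of the polynomials. For example, adding $y_6^2q_3$ to $q_{15}$ changes $\rho_{15}^2$ by
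$x_6^5$, which is nonzero for $E_8$. For that group the statement also depends on the choice of $y_{18}$ and $y_{30}$. We use the
Schubert classes of \cite{DZ1,DZ2}, for which
\begin{equation}\label{choice}
\bar x_{18}=c^2,\qquad\bar x_{30}=w^2\ \text{ for some indecomposable cocycle }w
\end{equation}
by \cite[Theorem 1 and (4.8)]{DZ1}. (In the notation there, $w=\alpha_{15}+x_6\alpha_9$.)

\begin{prop}
For any presentation as above, the classes \eqref{duan} satisfy $\beta_p\theta_{t-1}=x_t$ and form an adapted system. They satisfy all of Theorem B after
suitable multiples of lower relations are added to $f_{10},q_{15},q_{27}$, and the signs of $\rho_{23},\rho_{59}$ are chosen.
\end{prop}

\begin{proof}
Write $py_t-f_t=\sum v_i\omega_i$. Then $d_2(\sum v_i\otimes\lambda_i)=py_t$ over $\Z$. So $\sum v_i\otimes\lambda_i$ is represented by a
cochain whose coboundary is $p$ times a representative of $x_t$. Its reduction represents $\theta_{t-1}$, and hence $\beta_p\theta_{t-1}=x_t$.

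Now work mod $p$. For $t\in D_p$, the polynomial $q_{m(t)}$ is a unit multiple of $y_t^{r_t-1}f_t$. This gives b). It also shows that
$\mathfrak r$ is generated by the two lists
\[
g_t\ (t\in D_p),\ \ f_t\ (t\notin D_p)\qquad\text{and}\qquad f_t\ (t\in D_p),\ \ q_m\ (m\in M_p).
\]
Together they have $|D|+n$ members and $P/\mathfrak r$ has finite dimension, so they form a regular sequence.
We may therefore compute $\mathrm{Tor}$ as their Koszul homology on $P/\mathfrak w=\F_p[y_t]_{t\in D}$. There the first list is regular and the second is zero.
So the third page is the tensor product of $\F_p[y_t]_{t\in D_p}/\langle y_t^{r_t}\rangle$, in row $0$, and an exterior algebra on the second list, in row $1$.
These generators are permanent cycles, so the spectral sequence collapses. The squares of $\theta_{t-1}$ and $\bar\rho_m$ vanish in row $2$, and therefore lie in
$\im\pi^*$. This proves a).

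By Proposition \ref{ring}, only the squares mod $2$ remain. The algebra $\im\pi^*$ contains all squares, so by its dimension it is the algebra $A$ of Section 3.
For $G\ne E_8$, and for $t=6,10$ in $E_8$, we have $\dim A^t=1$, so $\bar x_t=u_{t/2}^2$. With \eqref{choice}, the $\bar x_t$ are thus those of Section 3.

For degree reasons $\bar\rho_3=u_3$ and $\theta_5=u_5$. For $E_7$ and $E_8$, adding $y_6q_3$ to $f_{10}$ if necessary gives $\theta_9=c$. Also $\theta_{17}=e$, since $\delta$
is injective on $H^{17}$. For $E_8$, the difference $\bar\rho_{15}-w$ is a decomposable cocycle, hence a combination of $a^5$ and $\delta(bc)$. These two classes are the
reductions of $\sigma(y_6^2q_3)$ and $\sigma(y_{10}f_6-y_6f_{10})$, so we can alter $q_{15}$ to get $\bar\rho_{15}=w$. The correction in Lemma \ref{E8} ii) is made in the same way, by adding to $q_{27}$ a combination of
$y_6^2q_{15}$ and $y_6^2(y_{10}f_6-y_6f_{10})$. The proof of Proposition \ref{squares} now applies.
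\end{proof}

\section{Historical remarks}

\begin{remark}
The statement of Theorem B, the classes $\C_I$ and the relations among them are due to Duan and Zhao \cite{DZ0,D}.
So is the plan of reading $\tau_p(G)$ off a Koszul complex through \eqref{bock}, which Proposition \ref{ring} follows.
The use of Bockstein cohomology to control the torsion of Lie groups and $H$-spaces is much older; see \cite{B1,A2,Br}.
That $F$ is an exterior algebra is the Hopf--Borel theorem. The computation of the third page in Section 4.3 is a standard Koszul
argument; compare Ka\v{c} \cite{K} and \cite[\S2.2]{DZ0}.
\end{remark}

\begin{remark}
The difference from \cite{DZ0,D} lies in how an adapted system is found. There it is built from the relations of $H^*(G/T)$.
Here Lemma \ref{count} shows that suitable mod $p$ generators must exist, and Lemma \ref{lift} joins them. In particular, the three relations
of degree $60$ in $H^*(E_8/T)$, which need separate treatment throughout \cite{D}, play no part in the proof of Theorem B.

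Duan and Zhao point out that the classical tables omit the action of $\Sq^1$ in degrees $15,23,27$ \cite[Remark 1.1]{DZ1}, and they determine it from
explicit polynomials. Lemma \ref{count} makes most of this information unnecessary. What is left is the relation $\rho_{23}^2=x_6^6x_{10}$, which
Lemma \ref{E8} derives by hand.
\end{remark}

\end{document}
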